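\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vo}{\bm{o}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Maximal equilateral sets from a packing bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel and Villa proved that for $1\leq p<2$ and large $d$, every space $\ell_p^d\oplus_q X$ with $1\leq q<\infty$ has a maximal equilateral set of $O(1/(2-p))$ points.
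We give a short proof in which the maximal set does not have to be constructed.
All points that can be added to a large Hadamard simplex lie on a small sphere, where a classical packing inequality leaves room for only $O(1/(2-p))$ of them.
A separate calculation recovers their numerical bounds for $2^p<23/6$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}
All normed spaces are real, and $1\leq p<2$ throughout.
Let $[k]:=\{1,\dots,k\}$.
The $n$th coordinate of a vector $\vx$ is written $\vx^{(n)}$, and $\vo$ is the zero vector.
We identify $\ell_p^d$ with the span of the first $d$ unit vectors of $\ell_p$.
The space $X\oplus_q Y$ is $X\oplus Y$ with the norm $(\norm{\vx}^q+\norm{\vy}^q)^{1/q}$.

\begin{definition}
A set $S$ in a normed space $X$ is \emph{$\lambda$-equilateral}, or just \emph{equilateral}, if any two of its points are at the same distance $\lambda>0$.
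It is \emph{maximal} if no other equilateral subset of $X$ contains it, and $m(X)$ is the least size of such a set.
A \emph{centre} of $S$ is a point that has the same distance to all points of $S$.
\end{definition}

In Euclidean space, $m(\ell_2^d)=d+1$.
Petty \cite{Petty} found spaces of every dimension $d\geq 3$ with $m(X)=4$, and Kobos \cite{Kobos} found smooth and strictly convex ones.
The main theorem of Swanepoel and Villa says that $m(\ell_p^d)$ also stays bounded as $d$ grows.

\begin{theorem}[{\cite[Theorem~6]{SV}}]\label{thm:main}
For each $p\in[1,2)$ there are $C(p),d_0(p)\in\N$ such that
\[ m(\ell_p^d\oplus_q X)\leq C(p) \]
whenever $d\geq d_0(p)$, $q\in[1,\infty)$, and $X$ is a normed space, possibly zero or infinite-dimensional.
Moreover,
\begin{enumerate}
\item[(a)] $C(p)$ and $d_0(p)$ may be taken to be $O(1/(2-p))$ as $p\to2$;
\item[(b)] if $2^p<23/6$, they may be taken as in Table~\ref{table}.
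\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
Range of $2^p$ & $C(p)$ & $d_0(p)$ & Proof\\ \hline
$[2,5/2)$ & $5$ & $4$ & Lemma~\ref{lemma:greedy} with $k=4$\\
$\{5/2\}$ & $6$ & $4$ & Lemma~\ref{lemma:union}\\
$(5/2,3)$ & $8$ & $6$ & Prop.~\ref{prop:table} with $(k,l)=(2,2)$\\
$[3,13/4]$ & $12$ & $10$ & Prop.~\ref{prop:table} with $(k,l)=(2,4)$\\
$(13/4,7/2)$ & $16$ & $14$ & Prop.~\ref{prop:table} with $(k,l)=(4,4)$\\
$[7/2,29/8]$ & $24$ & $22$ & Prop.~\ref{prop:table} with $(k,l)=(4,8)$\\
$(29/8,15/4)$ & $32$ & $30$ & Prop.~\ref{prop:table} with $(k,l)=(8,8)$\\
$[15/4,91/24]$ & $40$ & $38$ & Prop.~\ref{prop:table} with $(k,l)=(8,12)$\\
$(91/24,23/6)$ & $48$ & $46$ & Prop.~\ref{prop:table} with $(k,l)=(12,12)$
\end{tabular}
\medskip
\caption{The numerical bounds in Theorem~\ref{thm:main}(b)}\label{table}
\end{table}

The proof in \cite{SV}, which builds on \cite{Kusner}, assembles four Hadamard simplices into an equilateral set that has no centre.
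It solves a constrained system of three equations in four parameters, excludes a centre by the monotonicity lemma for strictly convex planes, and treats three exceptional values of $p$ separately.

Our proof compares two radii.
As the order of a $1$-equilateral Hadamard simplex grows, the $p$th power of its circumradius tends to $2^{1-p}$, which is more than $1/2$.
The points that can be added to a large simplex therefore lie on a sphere whose radius has $p$th power less than $1/2$.
Such a sphere holds only boundedly many points at mutual distance~$1$, so \emph{every} way of extending the simplex soon comes to an end.
This argument uses one simplex, has no equations to solve, and is the same for all $p\in[1,2)$.
It is given in Section~\ref{section:packing}, where we prove Theorem~\ref{thm:main} apart from~(b), with
\[ d_0(p)<C(p)\leq\frac{12}{2-p}. \]
The packing bound is classical, but we have not seen it applied to this problem.

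Except in the first row, the constants obtained in this way are weaker than those of Table~\ref{table}.
Part~(b) is proved in Section~\ref{section:calculation}.
There we use the point sets of \cite{Kusner,SV}, and our only contribution is a shorter verification.
The only result quoted without proof is the existence of a Hadamard matrix of order~$12$ \cite[Chapter~18]{vLW}, which is needed for the last two rows of the table.

\section{Using a packing bound}\label{section:packing}
A \emph{Hadamard matrix} of order $k$ is a $k\times k$ matrix $H$ with entries $\pm1$ and pairwise orthogonal rows.
We call $k\geq2$ a \emph{Hadamard order} if there is such a matrix.
Repeatedly replacing $H$ by $\left[\begin{smallmatrix}H&H\\H&-H\end{smallmatrix}\right]$, starting from $[1]$, shows that $2,4,8,\dots$ are Hadamard orders.

Change the signs of rows of $H$ so that its first column consists of ones, and let $\vh_1,\dots,\vh_k\in\{\pm1\}^{k-1}$ be the rows with this column removed.
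Any two of them differ in exactly $k/2$ places.
Hence the \emph{Hadamard simplex}
\[ A_k:=\{\alpha\vh_1,\dots,\alpha\vh_k\}\subset\ell_p^{k-1},\qquad\text{where }\alpha:=(2^{1-p}/k)^{1/p}, \]
is $1$-equilateral, and each of its points has norm $\rho_k^{1/p}$, where
\[ \rho_k:=2^{1-p}\Bigl(1-\frac1k\Bigr). \]
Our first lemma is a form of \cite[Lemma~21]{SV}.

\begin{lemma}\label{lemma:centre}
Let $f_1,\dots,f_{k-1}\colon\{\pm1\}\to\R$.
If $\sum_n f_n(\vh_i^{(n)})$ is the same for all $i\in[k]$, then $f_n(1)=f_n(-1)$ for all $n$.
In particular, $\vo$ is the only centre of $A_k$ in $\ell_p^{k-1}$.
\end{lemma}
\begin{proof}
Write $f_n(\varepsilon)=b_n+c_n\varepsilon$.
By hypothesis, the combination of the last $k-1$ columns of $H$ with coefficients $c_n$ is a multiple of the first column.
As $H$ is invertible, all $c_n=0$.
For a centre $\vx$, take $f_n(\varepsilon)=\abs{\vx^{(n)}-\alpha\varepsilon}^p$ to get $\abs{\vx^{(n)}-\alpha}=\abs{\vx^{(n)}+\alpha}$, that is, $\vx^{(n)}=0$.
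\end{proof}

Packing bounds of the following kind go back to Rankin \cite{Rankin} for $\ell_2$ and to Burlak, Rankin and Robertson \cite{BRR} for $\ell_p$.
See \cite{WW,Dutour} for slightly sharper versions, obtained by interpolation.
The proof below uses Schoenberg's device \cite{Schoenberg} of writing $\abs{x-y}^p$ as a squared distance in Hilbert space.

\begin{lemma}\label{lemma:packing}
For any $\vy_1,\dots,\vy_N\in\ell_p$,
\[ \sum_{i,j\in[N]}\norm{\vy_i-\vy_j}_p^p\leq 2N\sum_{j\in[N]}\norm{\vy_j}_p^p. \]
\end{lemma}
\begin{proof}
Both sides are sums over the coordinates, so it suffices to consider $y_1,\dots,y_N\in\R$.
Rescaling $t$ shows that
\[ \int_0^\infty\abs{e^{\ii yt}-1}^2\,\frac{dt}{t^{1+p}}=\gamma\abs{y}^p\quad\text{for all }y\in\R, \]
where the constant $\gamma$ is positive, and finite because $0<p<2$.
The complex numbers $z_j=e^{\ii y_jt}-1$ satisfy $\abs{z_i-z_j}=\abs{e^{\ii(y_i-y_j)t}-1}$ and
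\[ \sum_{i,j}\abs{z_i-z_j}^2=2N\sum_j\abs{z_j}^2-2\Bigl\lvert\sum_j z_j\Bigr\rvert^2\leq2N\sum_j\abs{z_j}^2. \]
Now integrate against $dt/t^{1+p}$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $k$ is a Hadamard order with $\rho_k>1/2$, then every equilateral subset of $\ell_p$ that contains $A_k$ has at most $k+1/(2\rho_k-1)$ points.
\end{proposition}
\begin{proof}
Let $\vy\in\ell_p$ have distance $1$ to each point of $A_k$.
Its first $k-1$ coordinates form a centre of $A_k$, so they vanish by Lemma~\ref{lemma:centre}.
Therefore,
\begin{equation}\label{eq:sphere}
\norm{\vy}_p^p=1-\rho_k.
\end{equation}
If $N$ such points are at mutual distance $1$, then $N(N-1)\leq2N^2(1-\rho_k)$ by Lemma~\ref{lemma:packing}, which gives $N(2\rho_k-1)\leq1$.
\end{proof}

To pass from $\ell_p$ to $\ell_p^d\oplus_q X$, we extend $A_k$ for as long as possible, using one new coordinate for each new point.

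\begin{lemma}\label{lemma:greedy}
Suppose that every equilateral subset of $\ell_p$ that contains $A_k$ has at most $C$ points.
Then $m(\ell_p^d\oplus_q X)\leq C$ for all $d\geq C-1$, all $q\in[1,\infty)$ and all normed spaces~$X$.
\end{lemma}
\begin{proof}
Let $n$ be the largest integer for which $\ell_p^n$ contains an equilateral set $S\supseteq A_k$ of $n+1$ points.
It exists, since $n=k-1$ qualifies and $n\leq C-1$ by hypothesis.
In particular, $n\leq d$.
If $S$ is not maximal in $(\ell_p^n\oplus_p\ell_p^{d-n})\oplus_q X$, then some point $(\vx,\vy,\vz)$ of this space satisfies
\begin{equation}\label{eq:project}
\bigl(\norm{\vx-\vs}_p^p+\norm{\vy}_p^p\bigr)^{q/p}+\norm{\vz}^q=1\quad\text{for all }\vs\in S.
\end{equation}
Thus $r:=\norm{\vx-\vs}_p$ does not depend on $\vs\in S$, and $r\leq1$.
The point $\bigl(\vx,(1-r^p)^{1/p}\bigr)$ of $\ell_p^{n+1}$ then has distance $1$ to each point of $S$, contrary to the choice of $n$.
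\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from \textup{(b)}]
Let $\delta:=4-2^p$.
By convexity $2^p\leq2p$ on $[1,2]$, so $2(2-p)\leq\delta\leq2$.
Let $k$ be the power of $2$ with $8/\delta\leq k<16/\delta$.
Then
\[ 2\rho_k-1=2^{-p}\Bigl(\delta-\frac4k\Bigr)>\frac{\delta}{8},
\qquad\text{hence}\qquad
k+\frac{1}{2\rho_k-1}<\frac{24}{\delta}\leq\frac{12}{2-p}. \]
By Proposition~\ref{prop:bounded} and Lemma~\ref{lemma:greedy} we may take $C(p)=\lfloor12/(2-p)\rfloor$ and $d_0(p)=C(p)-1$.
\end{proof}

\section{A calculation for the table}\label{section:calculation}
Fix $q\in[1,\infty)$ and a normed space $X$.
By an \emph{$(n,\rho)$-simplex} we mean a $1$-equilateral set of $n$ points in $\ell_p^{n-1}$, all of norm $\rho^{1/p}$, whose only centre in $\ell_p^{n-1}$ is $\vo$.
For example, $A_k$ is a $(k,\rho_k)$-simplex.

\begin{lemma}\label{lemma:union}
If there are an $(n,\rho)$-simplex $A$ and an $(n',\rho')$-simplex $A'$ with $\rho+\rho'=1$ and $\rho\neq\rho'$, then $m(\ell_p^d\oplus_q X)\leq n+n'$ for all $d\geq n+n'-2$.
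\end{lemma}
\begin{proof}
The set $S=(A\times\{\vo\})\cup(\{\vo\}\times A')\subset\ell_p^{n+n'-2}$ is $1$-equilateral.
A centre of $S$ in this space consists of a centre of $A$ and a centre of $A'$, so it can only be $\vo$, which is ruled out by $\rho\neq\rho'$.
Hence \eqref{eq:project} has no solution, and $S$ is maximal in $\ell_p^d\oplus_q X$.
\end{proof}

We next let the radius vary in the construction of \cite[Proposition~2]{Kusner}.
Put
\[ \sigma_k:=\rho_k+2^{-p}(1-2\rho_k). \]
For $k\geq2$ we have $\sigma_k<\rho_{2k}$, because $1-2\rho_k<1/k$ and $\rho_{2k}=\rho_k+2^{-p}/k$.

\begin{lemma}\label{lemma:radius}
If $k$ is a Hadamard order with $\rho_k\leq1/2$, then there is a $(2k,\rho)$-simplex for each $\rho\in(\sigma_k,\rho_{2k}]$.
\end{lemma}
\begin{proof}
Since $\rho>\sigma_k\geq\rho_k$, we may put $t:=(\rho-\rho_k)^{1/p}>0$.
For $0\leq b\leq a$ with $a^p+b^p=2^{1-p}/k$, consider the points
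\[ \vu_i=(a\vh_i,\,b\vh_i,\,t),\qquad\vv_i=(-b\vh_i,\,a\vh_i,\,-t),\qquad i\in[k], \]
of $\ell_p^{2k-1}$.
They have norm $\rho^{1/p}$, each of the two families is $1$-equilateral, and
\[ \norm{\vu_i-\vv_j}_p^p=(k-1)\bigl((a+b)^p+(a-b)^p\bigr)+2^p(\rho-\rho_k)\quad\text{for all }i,j\in[k]. \]
At $b=0$ this is $2\rho_k+2^p(\rho-\rho_k)$, which exceeds $1$ since $\rho>\sigma_k$.
At $b=a$ it is $1-1/k+2^p(\rho-\rho_k)$, which is at most $1$ since $\rho\leq\rho_{2k}$.
By continuity we may fix $a,b>0$ for which it equals $1$.

Let $(\vx,\vy,s)$ be a centre of these $2k$ points.
For $c>0$, the number $\varphi_c(x):=\abs{x+c}^p-\abs{x-c}^p$ has the same sign as $x$.
Lemma~\ref{lemma:centre}, applied to each of the two families, gives
\[ \varphi_a(\vx^{(n)})=-\varphi_b(\vy^{(n)})\quad\text{and}\quad\varphi_b(\vx^{(n)})=\varphi_a(\vy^{(n)})\quad\text{for all }n\in[k-1]. \]
So $\sgn\vx^{(n)}$ equals both $-\sgn\vy^{(n)}$ and $\sgn\vy^{(n)}$, and $\vx=\vy=\vo$.
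Finally, $\abs{s-t}=\abs{s+t}$ gives $s=0$.
\end{proof}

\begin{proposition}\label{prop:table}
Let $1<p<2$, and let $k\leq l$ be Hadamard orders such that
\[ 4-\frac4l\leq2^p\leq4-\frac1k-\frac1l, \]
with both inequalities strict if $k=l$.
Then $m(\ell_p^d\oplus_q X)\leq2(k+l)$ for all $d\geq2(k+l)-2$.
\end{proposition}
\begin{proof}
The two inequalities say that $\rho_l\leq1/2$ and $\rho_{2k}+\rho_{2l}\geq1$.
Also $\rho_k<1/2$, whether $k<l$ or $k=l$.
Since $\frac12-\sigma_j=(1-2^{1-p})(\frac12-\rho_j)$ for all $j$, we obtain
\[ \sigma_k+\sigma_l<1\leq\rho_{2k}+\rho_{2l}. \]
Hence $1=\rho+\rho'$ for some $\rho\in(\sigma_k,\rho_{2k}]$ and $\rho'\in(\sigma_l,\rho_{2l}]$.
If $\rho_{2k}+\rho_{2l}>1$, there is an interval of choices for $\rho$, and we take $\rho\neq\rho'$.
Otherwise $k<l$ and $\rho=\rho_{2k}<\rho_{2l}=\rho'$.
Now apply Lemmas~\ref{lemma:radius} and~\ref{lemma:union}.
\end{proof}

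\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
If $2^p<5/2$, then $1-\rho_4<2^{-p}$.
By \eqref{eq:sphere}, any point of $\ell_p$ that can be added to $A_4$ has norm less than $1/2$.
No two such points are at distance $1$, so Lemma~\ref{lemma:greedy} applies with $C=5$.
If $2^p=5/2$, then $\rho_2=2/5$ and $\rho_4=3/5$, and Lemma~\ref{lemma:union} applies to $A_2$ and $A_4$.
Each of the other rows is a case of Proposition~\ref{prop:table}, with the pair $(k,l)$ shown in Table~\ref{table}.
\end{proof}

\end{document}
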